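\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\GRP}{\mathrm{GRP}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cut}[1]{\|#1\|_{\square}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\Ave}{Ave}

\begin{document}

\title[Graphon representability in arbitrary Banach spaces]{Banach-valued graph limits:\\ Representability in arbitrary Banach spaces and the critical exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}


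\begin{abstract}
We prove that a Banach space \(X\) has the graphon representation property if and only if it is weakly sequentially complete and has the Radon--Nikod\'ym property. This answers a question of Otsuka, who established the equivalence for uniformly bounded graph sequences and, for unbounded sequences, in several classes of spaces. The same two conditions characterize a cut-norm compactness property which requires only uniform integrability.

We also consider graph sequences bounded in a single \(L^p\), tested against graphs of maximum degree less than \(p\). The corresponding representation property is equivalent to the two conditions above exactly when \(p>4\). For \(1<p\le2\) it is equivalent to weak sequential completeness alone. For \(2<p\le4\) it lies strictly in between: it fails for \(L^1\), and it holds for a separable Schur space without the Radon--Nikod\'ym property.
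\end{abstract}

\maketitle

\section{Introduction}

A sequence of dense graphs converges when the homomorphism density of each fixed finite graph converges along it. Lov\'asz and Szegedy showed that the limits are the densities of a single symmetric measurable function on the unit square, a graphon \cite{LS06}. This representation theorem has a metric counterpart: up to relabeling, every sequence of graphons has a subsequence that converges in the cut norm \cite{LS07}.

Two extensions of this theory allow unbounded edge weights. Borgs, Chayes, Cohn, and Zhao \cite{BCCZ} treat real graphons bounded in one space \(L^p\). They prove cut-norm compactness, and show that cut-norm convergence controls the densities of graphs of maximum degree less than \(p\). Kunszenti-Kov\'acs, Lov\'asz, and Szegedy \cite{KLS}, extending the theory of compact decorations \cite{LS10}, let the weights lie in the dual of a separable Banach space and decorate the test graphs by the predual. For sequences bounded in every \(L^p\) with \(p<\infty\), they represent the limiting densities by a weak-* measurable graphon. They also raise the possibility of a common generalization of the two theories.

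Otsuka \cite{Ots} studied graphs decorated by an arbitrary Banach space \(X\) and tested against graphs decorated by \(X^*\). The space \(X\) has the graphon representation property (\(\GRP\)) if, for sequences bounded in every \(L^p\) with \(p<\infty\), the limiting densities always come from a Bochner measurable graphon with values in \(X\) itself. Otsuka proved that the \(\GRP\) implies weak sequential completeness and the Radon--Nikod\'ym property. The converse was obtained for spaces with separable dual, for Banach lattices, and for dual spaces. For arbitrary \(X\) it was obtained only for sequences bounded in \(L^\infty\) \cite[Theorem~5.3]{Ots}, and the general case was left open \cite[Remark~4.6]{Ots}.

Our first main result settles this problem. \emph{A Banach space has the \(\GRP\) if and only if it is weakly sequentially complete and has the Radon--Nikod\'ym property} (Theorem~\ref{thm:main}).

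We deduce this from a stronger statement. Suppose that \(X\) has the two properties, that \((W_n)\) is a uniformly integrable sequence of \(X\)-valued graphons, and that the numbers \(\cut{\ip{\phi}{W_n}}\) converge for each \(\phi\in X^*\). Then, after passing to a subsequence and relabeling, there is a Bochner graphon \(W\) such that \(\cut{\ip{\phi}{W_n-W}}\to0\) for all \(\phi\in X^*\) simultaneously. This compactness property again characterizes the two conditions (Theorem~\ref{thm:cut}). For sequences bounded in \(L^2\), convergence of the four-cycle densities gives the same conclusion.

We then combine Banach decorations with the setting of \cite{BCCZ}. For \(1<p\le\infty\), let \(\GRP_p\) be the representation property for sequences bounded in \(L^p\) and test graphs of maximum degree less than \(p\) (Definition~\ref{def:grp}). The case \(p=\infty\) is Otsuka's bounded property. \emph{The characterization extends to \(\GRP_p\) if and only if \(p>4\)} (Theorem~\ref{thm:exponent}). The two conditions are sufficient for every \(p\). For necessity, stars with at most four edges already detect the Radon--Nikod\'ym property, whereas the test graphs of maximum degree three, taken all together, do not. The counterexample is a subspace of the dual of Hagler's tree space \cite{Hag}. For \(p\le2\) the property \(\GRP_p\) is just weak sequential completeness.

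The proof for bounded sequences in \cite{Ots} applies the Stone--Weierstrass theorem to an algebra of rooted densities. That approach is obstructed in the unbounded case, where densities need not determine a graphon \cite{KK}. We work instead with the set of integrals of the graphons \(W_n\) over all measurable rectangles. An average over signs shows that this set contains no \(\ell_1\)-sequence, so by Rosenthal's theorem \cite{Ros} it is relatively weakly compact when \(X\) is weakly sequentially complete. The compactness argument of \cite{LS07} then produces an \(X\)-valued measure, and the Radon--Nikod\'ym property is needed only to differentiate it. From \cite{Ots} we take the two graph sequences used for necessity and, in the counterexample, an argument that enlarges the class of test decorations.

Section~\ref{sec:frameworks} fixes the framework. Section~\ref{sec:necessary} proves the necessary conditions from stars with at most four edges. Section~\ref{sec:general} contains the characterization for arbitrary Banach spaces, and Section~\ref{sec:exponent} treats a single exponent.

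\section{Graphon frameworks}
\label{sec:frameworks}

This section collects the definitions, which follow \cite{KLS,Ots}, and two scalar lemmas about the cut norm.

\subsection{Notation}

Banach spaces are real, and \(\lambda\) is Lebesgue measure on \([0,1]\) or \([0,1]^2\). We write \(L^p(\Omega;X)\) for the Bochner space and \(\|f\|_p\) for the \(L^p\)-norm of \(\|f(\cdot)\|\). A family of vector-valued functions is \emph{uniformly integrable} if the family of their pointwise norms is. The operator \(\E_m\) averages a function on \([0,1]\) over the dyadic intervals of length \(2^{-m}\).

A space is \emph{weakly sequentially complete} if its weakly Cauchy sequences converge weakly. It has the \emph{Radon--Nikod\'ym property} if every measure of bounded variation with values in it, absolutely continuous with respect to a finite measure, has a Bochner density. Equivalently, every bounded operator \(T:L^1([0,1])\to X\) is \emph{representable}, that is, \(Tf=\int fh\) for some \(h\in L^\infty([0,1];X)\) \cite[Theorem~III.1.5 and Corollary~V.3.8]{DU}. Reflexive spaces have both properties.

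\subsection{Bochner graphons}

An \emph{\(X\)-valued \(L^p\) graphon} is a symmetric element of \(L^p([0,1]^2;X)\). When \(p=1\) we simply say \emph{graphon}. A \emph{target graph} \(\bG\) is a symmetric \(k\times k\) array of elements of \(X\), viewed as a decorated complete graph with loops. Its graphon \(W_{\bG}\) takes these values on the squares of the uniform \(k\times k\) grid, and \(\|\bG\|_p:=\|W_{\bG}\|_p\).

Let \(F\) be a finite simple graph with maximum degree \(\Delta(F)\), and fix an orientation of its edges. For real functions \(u_e\) on \([0,1]^2\), indexed by \(e\in E(F)\), put
\[
t(F,(u_e))=\int_{[0,1]^{V(F)}}\prod_{ij\in E(F)}u_{ij}(x_i,x_j)\,dx .
\]
We write \(t(F,u)\) if all \(u_e\) equal \(u\). Finner's inequality \cite{Fin} gives
\begin{equation}\label{eq:finner}
t(F,(|u_e|))\le\prod_{e\in E(F)}\|u_e\|_p
\qquad\text{if }p\ge\max\{1,\Delta(F)\}.
\end{equation}
The same definitions and inequality apply on any probability space.

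A \emph{test graph} \(\bF=(F,(\phi_e))\) is a finite simple graph whose edges are decorated by functionals \(\phi_e\in X^*\). Its density in an \(L^p\) graphon \(W\), where \(p\ge\Delta(F)\), is \(t(\bF,W):=t(F,(\ip{\phi_e}{W}))\), and \(t(\bF,\bG):=t(\bF,W_{\bG})\). We say that \(W\) \emph{represents} a sequence \((\bG_n)\) on a class of test graphs if \(t(\bF,\bG_n)\to t(\bF,W)\) for every \(\bF\) in the class.

\begin{definition}\label{def:grp}
Let \(X\) be a Banach space.
\begin{enumerate}
\item \(X\) has the \emph{graphon representation property} \cite[Definition~2.2]{Ots} if the following holds. Whenever \(\sup_n\|\bG_n\|_p<\infty\) for all \(p<\infty\) and \(t(\bF,\bG_n)\) converges for all test graphs, some \(X\)-valued graphon lying in every \(L^p\), \(p<\infty\), represents \((\bG_n)\) on all test graphs.
\item For \(1<p\le\infty\), \(X\) has \(\GRP_p\) if the following holds. Whenever \(\sup_n\|\bG_n\|_p<\infty\) and \(t(\bF,\bG_n)\) converges for all test graphs with \(\Delta(F)<p\), some \(X\)-valued \(L^p\) graphon represents \((\bG_n)\) on these test graphs.
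\end{enumerate}
\end{definition}

Remark~\ref{rem:endpoint} explains the strict inequality \(\Delta(F)<p\).

\subsection{The cut norm}

The cut norm of a real integrable function \(u\) on \([0,1]^2\) is \(\cut{u}=\sup|\int_{S\times S'}u|\), the supremum being over measurable \(S,S'\subset[0,1]\). We have \(\cut u\le\|u\|_1\) and
\begin{equation}\label{eq:cut-bounded}
\Bigl|\int u(x,y)\alpha(x)\beta(y)\,dx\,dy\Bigr|\le4\cut u\|\alpha\|_\infty\|\beta\|_\infty .
\end{equation}
For a finite partition \(\mathcal P\) of \([0,1]\), let \(u_{\mathcal P}\) be obtained by averaging \(u\) over the cells of \(\mathcal P\times\mathcal P\). Then \(\cut{u_{\mathcal P}}\le\cut u\); see \cite{BCCZ,Lov} for these facts. If \(u\in L^2\) is symmetric, with eigenvalues \(\mu_i\) as an integral operator, then \(\cut u\le\max|\mu_i|\), \(t(C_4,u)=\sum\mu_i^4\), and \(\|u\|_2^2=\sum\mu_i^2\). Hence
\begin{equation}\label{eq:c4}
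\cut u\le t(C_4,u)^{1/4}\le\|u\|_2 .
\end{equation}
A \emph{relabeling} of \(W\) is a graphon \(W^\sigma(x,y)=W(\sigma(x),\sigma(y))\), where \(\sigma\) is a measure-preserving bijection of \([0,1]\) modulo null sets. Relabeling changes neither norms nor densities.

The next two lemmas are variants of known results. The first is a decorated form of the counting lemma \cite[Theorem~2.20]{BCCZ}.

\begin{lemma}\label{lem:counting}
Let \(\Delta(F)<p\le\infty\). For each \(e\in E(F)\), let \((u_{e,n})_n\) be bounded in \(L^p\) and converge in the cut norm to \(u_e\in L^p\). Then \(t(F,(u_{e,n}))\to t(F,(u_e))\).
\end{lemma}

\begin{proof}
We may assume that \(p<\infty\) and \(d:=\Delta(F)\ge1\). Changing one edge at a time, it suffices to show that \(t(F,(v_{e,n}))\to0\) when all the \(v_{e,n}\) are bounded in \(L^p\) and \(\cut{v_{e_0,n}}\to0\) for one edge \(e_0=ij\). For \(e\ne e_0\), replace \(v_{e,n}\) by zero wherever its absolute value exceeds \(M\). Since \(\|v1_{\{|v|>M\}}\|_d^d\le M^{d-p}\|v\|_p^p\), inequality \eqref{eq:finner} shows that the density changes by \(O(M^{1-p/d})\), uniformly in \(n\). Now fix all variables except \(x_i\) and \(x_j\). As \(F\) is simple, no truncated factor depends on both. By \eqref{eq:cut-bounded}, the truncated density has absolute value at most \(4M^{|E(F)|-1}\cut{v_{e_0,n}}\). Let \(n\to\infty\) and then \(M\to\infty\).
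\end{proof}

The second is a form of the weak regularity lemma of Frieze and Kannan \cite{FK}. That lemma says that a real graphon \(u\) with \(|u|\le M\) satisfies \(\cut{u-u_{\mathcal P}}\le\varepsilon\) for a partition \(\mathcal P\) whose size is bounded in terms of \(M\) and \(\varepsilon\). An \emph{equipartition} is a partition into sets of equal measure.

\begin{lemma}\label{lem:regularity}
Let \(\mathcal U\) be a uniformly integrable family of real graphons, let \(k\ge0\) and \(r\ge1\) be integers, and let \(\varepsilon>0\). There is an integer \(\ell>k\) with the following property. For all \(u_1,\dots,u_r\in\mathcal U\), every equipartition \(\mathcal Q\) with \(2^k\) parts is refined by an equipartition \(\mathcal P\) with \(2^\ell\) parts such that \(\cut{u_j-(u_j)_{\mathcal P}}\le\varepsilon\) for all \(j\).
\end{lemma}

\begin{proof}
By truncation and the Frieze--Kannan lemma, there are \(M\) and \(N\), depending only on \(\mathcal U\) and \(\varepsilon\), and step functions \(s_j\) with at most \(N\) steps, such that \(|s_j|\le M\) and \(\cut{u_j-s_j}\le\varepsilon/4\). The common refinement of their partitions and \(\mathcal Q\) has at most \(N':=2^kN^r\) parts. Choose \(\ell>k\) with \(2MN'2^{-\ell}\le\varepsilon/4\).

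Cut each part of the common refinement into sets of measure \(2^{-\ell}\) and a remainder of smaller measure. Within each part of \(\mathcal Q\), regroup the remainders into sets of measure \(2^{-\ell}\). This defines \(\mathcal P\). The union \(Z\) of all remainders has measure at most \(N'2^{-\ell}\). Hence \(s_j':=s_j1_{Z^c\times Z^c}\), which is a step function for \(\mathcal P\), satisfies \(\cut{u_j-s_j'}\le\varepsilon/2\). Finally, \(\cut{u_j-(u_j)_{\mathcal P}}\le\cut{u_j-s'_j}+\cut{(s_j'-u_j)_{\mathcal P}}\le\varepsilon\).
\end{proof}

\section{Necessary conditions for graphon representability}
\label{sec:necessary}

This section sharpens the necessary conditions of \cite[Section~3]{Ots}. The proof of the Radon--Nikod\'ym property given there uses stars of every size and moments of every order. We show that four edges and four moments suffice.

Call a sequence \((\bG_n)\) \emph{elementary} if \(\sup_n\|\bG_n\|_\infty<\infty\) and \(\ip{\phi}{W_{\bG_n}}\) converges in \(L^1\) for every \(\phi\in X^*\). Along an elementary sequence all densities converge, and so do the cut norms \(\cut{\ip{\phi}{W_{\bG_n}}}\).

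\subsection{Weak sequential completeness}

The following is the argument of \cite[Proposition~3.1]{Ots}.

\begin{proposition}\label{prop:wsc}
Suppose that every elementary sequence is represented on one-edge test graphs by an \(X\)-valued graphon. Then \(X\) is weakly sequentially complete.
\end{proposition}

\begin{proof}
A weakly Cauchy sequence \((x_n)\) is bounded, so the one-vertex target graphs with entries \(x_n\) form an elementary sequence. If \(W\) represents it on one-edge test graphs, then \(\ip{\phi}{x_n}\to\ip{\phi}{\int W}\) for all \(\phi\in X^*\).
\end{proof}

\subsection{The Radon--Nikod\'ym property}

Let \(T:L^1([0,1])\to X\) be bounded, with adjoint \(T^*:X^*\to L^\infty([0,1])\). Let \(h_n\) be the function equal to \(2^nT1_I\) on each dyadic interval \(I\) of length \(2^{-n}\). As in \cite[Lemma~3.4]{Ots}, define target graphs \(\bG_n^T\) by
\[
W_{\bG_n^T}(x,y)=h_n(x)+h_n(y)-T1 .
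\]
Since \(\|h_n\|_\infty\le\|T\|\) and \(\ip{\phi}{h_n}=\E_nT^*\phi\), this sequence is elementary.

The density in \(W\) of the star with decorations \(\phi_1,\dots,\phi_k\) is \(\int\prod_i\ip{\phi_i}{D}\), where \(D(x)=\int_0^1W(x,y)\,dy\). For \(W_{\bG_n^T}\) the function \(D\) is \(h_n\). Consequently, if an \(L^k\) graphon \(W\) represents \((\bG_n^T)\) on stars with \(k\) edges, then \(D\in L^k([0,1];X)\) and
\begin{equation}\label{eq:moments}
\int_0^1\prod_{i=1}^k\ip{\phi_i}{D}=\int_0^1\prod_{i=1}^kT^*\phi_i
\qquad(\phi_1,\dots,\phi_k\in X^*).
\end{equation}
These identities are most useful when \(T^*\) has large range, which we can arrange by a perturbation.

\begin{lemma}\label{lem:perturb}
Let \(X\) be nonreflexive and let \(T:L^1([0,1])\to X\) be bounded. There is a representable operator \(T_1\) such that \((T+T_1)^*X^*\) is dense in \(L^4([0,1])\).
\end{lemma}

\begin{proof}
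On every closed subspace of finite codimension in \(X^*\), the infimum of \(\|T^*\phi\|_4\) over unit vectors is zero. Otherwise that subspace would embed in \(L^4\), and \(X^*\) would be reflexive.

Let \((w_k)\) be a sequence of bounded functions that is dense in \(L^4\). We construct a biorthogonal system \((x_k,\phi_k)\) by induction. Given the terms with index less than \(k\), put
\[
P_kx=x-\sum_{i<k}\ip{\phi_i}{x}x_i,
\qquad
\varepsilon_k=\frac{2^{-k}}{(1+\|P_k\|)(1+\|w_k\|_\infty)} .
\]
Choose a unit vector \(\phi_k\) that vanishes on \(x_1,\dots,x_{k-1}\) and satisfies \(\|T^*\phi_k\|_4\le\varepsilon_k/k\). Choose \(z_k\) with \(\|z_k\|\le2\) and \(\ip{\phi_k}{z_k}=1\), and put \(x_k=P_kz_k\). This preserves biorthogonality.

The series \(\sum_k\varepsilon_kw_kx_k\) converges absolutely in \(L^\infty([0,1];X)\). Let \(T_1\) be the operator that it represents. Then \(T_1^*\phi_k=\varepsilon_kw_k\), so \(\|\varepsilon_k^{-1}(T+T_1)^*\phi_k-w_k\|_4\le1/k\). Every tail of \((w_k)\) is dense in \(L^4\), and the lemma follows.
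\end{proof}

\begin{proposition}\label{prop:rnp}
Suppose that every elementary sequence is represented on stars with at most four edges by an \(X\)-valued \(L^4\) graphon. Then \(X\) has the Radon--Nikod\'ym property.
\end{proposition}

\begin{proof}
We may assume that \(X\) is nonreflexive. By Lemma~\ref{lem:perturb}, it suffices to represent each bounded \(T:L^1([0,1])\to X\) for which \(T^*X^*\) is dense in \(L^4\). The hypothesis gives \(D\in L^4([0,1];X)\) satisfying \eqref{eq:moments} for \(k\le4\).

In particular \(\|\ip{\phi}{D}\|_4=\|T^*\phi\|_4\). Thus \(T^*\phi\mapsto\ip{\phi}{D}\) is well defined and extends to a linear isometry \(J:L^4\to L^4\). By H\"older's inequality and density,
\[
\int\prod_{i=1}^kJf_i=\int\prod_{i=1}^kf_i
\qquad(k\le4,\ f_i\in L^4).
\]
Let \(A\) be measurable and put \(v=J1_A\). Then
\[
\int(v^2-v)^2=\int v^4-2\int v^3+\int v^2=0,
\]
so \(v\) is the indicator of a set \(A'\). The case \(k=2\) gives \(\lambda(A_1'\cap A_2')=\lambda(A_1\cap A_2)\). Hence, as \(I\) ranges over the dyadic intervals, the sets \(I'\) form nested partitions of \([0,1]\) modulo null sets, with \(\lambda(I')=\lambda(I)\). Moreover,
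\[
\ip{\phi}{T1_I}=\int1_I\,T^*\phi=\int_{I'}\ip{\phi}{D}
\qquad(\phi\in X^*).
\]
So the value of \(h_n\) on \(I\) is the average of \(D\) over \(I'\).

Let \(D_n\) be the conditional expectation of \(D\) on the \(n\)th of these partitions. Then \(\|h_n-h_m\|_1=\|D_n-D_m\|_1\). Conditional expectations of a Bochner integrable function along an increasing filtration converge in \(L^1\), in every Banach space. Therefore \(h_n\) converges in \(L^1([0,1];X)\) to some \(h\). We have \(\|h\|_\infty\le\|T\|\) and \(T1_I=\int_Ih\) for all dyadic \(I\), so \(h\) represents \(T\).
\end{proof}

\section{Characterization for arbitrary Banach spaces}
\label{sec:general}

We state the two main results of this section first, and prove them after two preparatory steps.

\begin{theorem}[General characterization]\label{thm:main}
A Banach space has the graphon representation property if and only if it is weakly sequentially complete and has the Radon--Nikod\'ym property.
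\end{theorem}

Consider the following two conditions on a sequence \((W_n)\) of \(X\)-valued graphons. Each of them implies uniform integrability.
\begin{enumerate}
\item[(A)] \((W_n)\) is uniformly integrable, and \(\cut{\ip{\phi}{W_n}}\) converges for every \(\phi\in X^*\).
\item[(B)] \(\sup_n\|W_n\|_2<\infty\), and \(t(C_4,\ip{\phi}{W_n})\) converges for every \(\phi\in X^*\).
\end{enumerate}

\begin{theorem}[Cut-norm characterization]\label{thm:cut}
For a Banach space \(X\), the following are equivalent.
\begin{enumerate}
\item \(X\) is weakly sequentially complete and has the Radon--Nikod\'ym property.
\item For every sequence \((W_n)\) satisfying \textup{(A)}, there are a subsequence \((W_{n_k})\), relabelings \(\sigma_k\), and an \(X\)-valued graphon \(W\) such that
\begin{equation}\label{eq:weak-cut}
\cut{\ip{\phi}{W_{n_k}^{\sigma_k}-W}}\to0\qquad\text{for every }\phi\in X^*.
\end{equation}
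\item The same holds for every sequence satisfying \textup{(B)}.
\end{enumerate}
In this case \(W\) can be chosen with \(\|W\|_p\le\sup_n\|W_n\|_p\) for all \(1\le p\le\infty\).
\end{theorem}

\subsection{Integrals over rectangles}

Rosenthal's theorem \cite{Ros} states that a bounded sequence in a Banach space has either a weakly Cauchy subsequence or a subsequence equivalent to the unit vector basis of \(\ell_1\). The following lemma, which is the key step, rules out the second alternative.

\begin{lemma}\label{lem:range}
Let \(X\) be any Banach space, and let \((W_n)\) satisfy \textup{(A)} or \textup{(B)}. Then every sequence in the set
\[
\mathcal K=\Bigl\{\int_{S\times S'}W_n:\ n\in\N,\ S,S'\subset[0,1]\text{ measurable}\Bigr\}
\]
has a weakly Cauchy subsequence.
\end{lemma}

\begin{proof}
Put \(s=1\) in case (A) and \(s=2\) in case (B). Then \(M:=\sup_n\|W_n\|_s\) is finite, and
\begin{equation}\label{eq:limsup-liminf}
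\limsup_n\cut{\ip{\phi}{W_n}}\le\liminf_n\|\ip{\phi}{W_n}\|_s
\qquad(\phi\in X^*).
\end{equation}
In case (A) this holds because the cut norms converge. In case (B) it follows from \eqref{eq:c4}, because the middle term there converges.

Let \(a_k=\int_{S_k\times S_k'}W_{n_k}\), and suppose that \((a_k)\) has no weakly Cauchy subsequence. The integrals of a single Bochner integrable function over measurable sets form a relatively norm compact set, so \(n_k\to\infty\). By Rosenthal's theorem we may assume that, for some \(\delta>0\),
\[
\Bigl\|\sum_kc_ka_k\Bigr\|\ge\delta\sum_k|c_k|
\]
for all finitely supported real sequences \((c_k)\).

Fix \(r\ge1\). Let \((\epsilon^k)_k\) be a sequence in \(\{-1,1\}^r\) that takes each value infinitely often. By the Hahn--Banach theorem there are \(\phi_1,\dots,\phi_r\in X^*\) with \(\|\phi_i\|\le1/\delta\) and \(\ip{\phi_i}{a_k}=\epsilon^k_i\) for all \(i\) and \(k\). For \(\epsilon\in\{-1,1\}^r\), put \(\psi_\epsilon=\sum_i\epsilon_i\phi_i\). Then \(\ip{\psi_\epsilon}{a_k}=r\) for infinitely many \(k\). Hence \eqref{eq:limsup-liminf} gives
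\[
r\le\liminf_n\|\ip{\psi_\epsilon}{W_n}\|_s\qquad\text{for every }\epsilon .
\]
On the other hand, Jensen's inequality and \(1\le s\le2\) give, for every \(n\),
\[
\Ave_\epsilon\|\ip{\psi_\epsilon}{W_n}\|_s
\le\Bigl(\int\Ave_\epsilon|\ip{\psi_\epsilon}{W_n}|^s\Bigr)^{1/s}
\le\Bigl\|\Bigl(\sum_{i=1}^r\ip{\phi_i}{W_n}^2\Bigr)^{1/2}\Bigr\|_s
\le\frac{M\sqrt r}{\delta}.
\]
Averaging the previous inequality over \(\epsilon\), we obtain \(r\le M\sqrt r/\delta\). This is false for large \(r\).
\end{proof}

\subsection{The limiting vector measure}

Weak sequential completeness alone now yields a limit, in the form of a vector measure. Steps 1 and 2 below adapt the compactness proof of \cite{LS07}.

\begin{proposition}\label{prop:measure}
Let \(X\) be weakly sequentially complete, and let \((W_n)\) satisfy \textup{(A)} or \textup{(B)}. After passing to a subsequence and relabeling, there are a real graphon \(g\ge0\) and a countably additive \(X\)-valued measure \(\nu\) on \([0,1]^2\), invariant under exchange of the coordinates, such that
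\begin{enumerate}
\item \(\|\nu(A)\|\le\int_Ag\) for all measurable \(A\), and \(\|g\|_p\le\sup_n\|W_n\|_p\) for all \(1\le p\le\infty\);
\item for every \(\phi\in X^*\), the density \(u_\phi\) of \(\phi\circ\nu\) satisfies \(\cut{\ip{\phi}{W_n}-u_\phi}\to0\).
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:range} and the Eberlein--\v Smulian theorem, the weak closure \(\overline{\mathcal K}\) of \(\mathcal K\) is weakly compact. Relabeling does not change \(\mathcal K\). All the \(W_n\) take their values a.e.\ in one closed separable subspace \(X_0\), and \(\overline{\mathcal K}\subset X_0\). Choose \(\phi_1,\phi_2,\ldots\) in the unit ball of \(X^*\) that separate the points of \(X_0\).

\emph{Step 1: relabeling.}
The family of all \(\ip{\phi_j}{W_n}\) is uniformly integrable. Repeated use of Lemma~\ref{lem:regularity} gives integers \(\ell_1<\ell_2<\cdots\), independent of \(n\), and for each \(n\) nested equipartitions \(\mathcal P_{n,m}\) with \(2^{\ell_m}\) parts, such that averaging over \(\mathcal P_{n,m}\) changes \(\ip{\phi_j}{W_n}\) by at most \(1/m\) in the cut norm for \(j\le m\). Relabel \(W_n\) so that \(\mathcal P_{n,1},\dots,\mathcal P_{n,n}\) become the dyadic partitions \(\mathcal D_1,\dots,\mathcal D_n\), where \(\mathcal D_m\) consists of the intervals of length \(2^{-\ell_m}\). Then
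\begin{equation}\label{eq:regular}
\cut{\ip{\phi_j}{W_n}-\ip{\phi_j}{W_n}_{\mathcal D_m}}\le1/m
\qquad(j\le m\le n).
\end{equation}
This remains true when we pass to a subsequence and renumber it.

\emph{Step 2: construction of \(\nu\).}
By the Dunford--Pettis theorem, we may assume that \(\|W_n(\cdot,\cdot)\|\) converges weakly in \(L^1\) to some \(g\). Balls of \(L^p\) are convex and closed in \(L^1\), so \(g\) satisfies the bounds in (1). By weak compactness and a diagonal argument, we may also assume that \(\int_{I\times I'}W_n\) converges weakly in \(X\) for all dyadic intervals \(I,I'\).

For a real dyadic step function \(f\) on \([0,1]^2\), let \(\Phi f\) be the weak limit of \(\int fW_n\). Then \(\|\Phi f\|\le\int|f|g\), so \(\Phi\) extends to a contraction from \(L^1(g\,d\lambda)\) to \(X_0\). Put \(\nu(A)=\Phi1_A\). This is a countably additive symmetric measure satisfying (1). Furthermore,
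\begin{equation}\label{eq:nu-in-K}
\nu(S\times S')\in\overline{\mathcal K}\qquad\text{for all measurable }S,S'.
\end{equation}
Indeed, this is clear for finite unions of dyadic intervals, and follows in general by approximation in norm.

For each \(m\), the step functions \(\ip{\phi_j}{W_n}_{\mathcal D_m}\) converge uniformly to \((u_{\phi_j})_{\mathcal D_m}\). By \eqref{eq:regular}, for \(m\ge j\),
\[
\limsup_n\cut{\ip{\phi_j}{W_n}-u_{\phi_j}}\le1/m+\|(u_{\phi_j})_{\mathcal D_m}-u_{\phi_j}\|_1 .
\]
Letting \(m\to\infty\) proves (2) for each \(\phi_j\).

\emph{Step 3: arbitrary functionals.}
Suppose that (2) fails for some \(\phi\in X^*\). Then there are \(\varepsilon>0\) and, for infinitely many \(n\), sets \(S_n,S_n'\) such that
\[
z_n:=\int_{S_n\times S_n'}W_n-\nu(S_n\times S_n')
\quad\text{satisfies}\quad|\ip{\phi}{z_n}|\ge\varepsilon .
\]
By \eqref{eq:nu-in-K}, these vectors lie in the weakly compact set \(\overline{\mathcal K}-\overline{\mathcal K}\). They therefore have a weak cluster point \(z\in X_0\), and \(|\ip{\phi}{z}|\ge\varepsilon\). By Step 2, \(\ip{\phi_j}{z_n}\to0\) for every \(j\). Hence all \(\phi_j\) vanish at \(z\), and \(z=0\), a contradiction.
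\end{proof}

\subsection{Proofs of the characterizations}

\begin{proof}[Proof of Theorem~\ref{thm:cut}]
Assume (1), and let \((W_n)\) satisfy (A) or (B). The measure \(\nu\) of Proposition~\ref{prop:measure} has bounded variation and is absolutely continuous. It therefore has a Bochner density \(W\). This density is symmetric, \(\|W(\cdot,\cdot)\|\le g\) a.e., and \(\ip{\phi}{W}=u_\phi\). This proves (2), (3), and the norm bounds.

Conversely, assume (2) or (3). Let \((\bG_n)\) be elementary, with \(\|\bG_n\|_\infty\le M\). Its graphons satisfy both (A) and (B), so \eqref{eq:weak-cut} holds for some \(W\). The average of \(W\) over any dyadic square has norm at most \(M\), whence \(\|W\|_\infty\le M\). By Lemma~\ref{lem:counting}, \(t(\bF,\bG_{n_k})\to t(\bF,W)\) for every test graph. The full sequence of densities converges, so \(W\) represents \((\bG_n)\). Now (1) follows from Propositions~\ref{prop:wsc} and~\ref{prop:rnp}.
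\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Necessity, which is due to Otsuka, also follows from Propositions~\ref{prop:wsc} and~\ref{prop:rnp}. For sufficiency, let \((\bG_n)\) be as in Definition~\ref{def:grp}(1). The graphons \(W_{\bG_n}\) satisfy (B). Theorem~\ref{thm:cut} gives a graphon \(W\) that satisfies \eqref{eq:weak-cut} and lies in every \(L^p\), \(p<\infty\). Given a test graph \(\bF\), apply Lemma~\ref{lem:counting} with a finite \(p>\Delta(F)\) to get \(t(\bF,\bG_{n_k})\to t(\bF,W)\). Since \(t(\bF,\bG_n)\) converges, its limit is \(t(\bF,W)\).
\end{proof}

\begin{remark}
In (A), uniform integrability cannot be weakened to boundedness in \(L^1\), even for \(X=\R\). The graphons \(n^21_{[0,1/n]^2}\) all have cut norm one, but no relabeled subsequence converges in the cut norm to an integrable function; compare \cite{BCCZ}.
\end{remark}

\section{Graphon representability for a single exponent}
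\label{sec:exponent}

This section determines the exponents for which the characterization survives. Recall that a space has the \emph{Schur property} if its weakly convergent sequences converge in norm. Such a space is weakly sequentially complete.

\begin{theorem}[Critical exponent]\label{thm:exponent}
Let \(1<p\le\infty\).
\begin{enumerate}
\item If \(p>4\), a Banach space has \(\GRP_p\) if and only if it is weakly sequentially complete and has the Radon--Nikod\'ym property.
\item If \(2<p\le4\), these two conditions together imply \(\GRP_p\), and \(\GRP_p\) implies weak sequential completeness. Neither implication can be reversed. A separable Schur space without the Radon--Nikod\'ym property has \(\GRP_p\) for all such \(p\), while \(L^1([0,1])\) has it for no \(p>2\).
\item If \(p\le2\), a Banach space has \(\GRP_p\) if and only if it is weakly sequentially complete.
\end{enumerate}
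\end{theorem}

The main work is the Schur example. We start from a weak-* limit with values in a larger space. We then modify it repeatedly, halving its distance to the given space each time while preserving all densities of maximum degree at most three.

\subsection{Hagler's space}

Let \(\Gamma=\{0,1\}^{\N}\) be the set of branches of the dyadic tree, and let \(\gamma|m\) be the node of \(\gamma\) at level \(m\). A \emph{segment} is a finite set of consecutive nodes of a branch. Hagler's space \(B=JH\) is the completion of the finitely supported functions on the tree under the norm
\[
\|b\|=\sup\sum_i\Bigl|\sum_{\tau\in\Sigma_i}b(\tau)\Bigr| .
\]
The supremum is over finite families \((\Sigma_i)\) of disjoint segments with a common initial level and a common final level. We use two results of Hagler \cite{Hag}: \(B\) contains no copy of \(\ell_1\), and \(B^*\) has the Schur property.

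Let \(e_\tau\) and \(e_\tau^*\) be the unit vectors and coordinate functionals, and let \(\gamma^*(b)=\sum_mb(\gamma|m)\). All of these have norm one. Our example is
\[
X_H=\overline{\operatorname{span}}\{e_\tau^*\}\subset B^* .
\]
The description of \(B^*/X_H\) in the next lemma also goes back to \cite{Hag}. We include a proof in the form needed here. Integrals of \(B^*\)-valued functions are understood in the weak-* sense.

\begin{lemma}\label{lem:hagler}
The formula \((Qz)(\gamma)=\lim_mz(e_{\gamma|m})\) defines an operator \(Q:B^*\to c_0(\Gamma)\) with \(\|Qz\|=\dist(z,X_H)\). If \(f\) is weak-* measurable and \(\|f(\cdot)\|\) is integrable, then each coordinate of \(Qf\) is measurable and
\begin{equation}\label{eq:commute}
\Bigl(Q\int f\Bigr)(\gamma)=\int(Qf)(\gamma)\qquad(\gamma\in\Gamma).
\end{equation}
The space \(X_H\) is a separable Schur space without the Radon--Nikod\'ym property.
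\end{lemma}

\begin{proof}
Let \(\mathcal N\) be the set of functionals \(\sum_i\pm\sum_{\tau\in\Sigma_i}e_\tau^*\), with \((\Sigma_i)\) as in the definition of the norm. The unit ball of \(B^*\) is weak-* metrizable and is the weak-* closed convex hull of \(\mathcal N\). By Milman's theorem, its extreme points are weak-* limits of sequences in \(\mathcal N\). If the initial levels along such a sequence are unbounded, the limit is zero. Otherwise the number of segments is bounded, and the limit is a finite signed sum of segments and tails of branches. Since \(B\) contains no \(\ell_1\), the ball is the norm closed convex hull of its extreme points \cite{OR,Hay}. Hence the vectors
\[
z=x+\sum_{i=1}^kc_i\gamma_i^*
\qquad(x\in X_H,\ \gamma_i\text{ distinct})
\]
are norm dense in \(B^*\).

For such \(z\), the limits defining \(Qz\) exist and \(Qz=\sum_ic_i1_{\{\gamma_i\}}\). Clearly \(\|Qz\|\le\dist(z,X_H)\). Deleting the nodes below a level at which the \(\gamma_i\) have separated changes \(\sum_ic_i\gamma_i^*\) by an element of \(X_H\), and leaves a functional of norm at most \(\max|c_i|\). So \(\|Qz\|=\dist(z,X_H)\). The first assertion now follows by density, and \eqref{eq:commute} follows by dominated convergence.

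The space \(X_H\) is separable and inherits the Schur property. Let \(\mu\) be the fair coin-tossing measure on \(\Gamma\), and put \(\nu(A)=\int_A\gamma^*\,d\mu(\gamma)\). Then \(\|\nu(A)\|\le\mu(A)\). Since \(\mu\) has no atoms, \eqref{eq:commute} gives \(Q\nu(A)=0\), so \(\nu\) takes values in \(X_H\). A Bochner density of \(\nu\) would agree a.e.\ with \(\gamma^*\) on each \(e_\tau\), and hence would equal \(\gamma^*\) a.e. But no \(\gamma^*\) lies in \(X_H\).
\end{proof}

\subsection{Resampling}

Fix \(2<p<\infty\). For a standard probability space \(\Omega\), let \(\mathcal L^p(\Omega)\) be the space of weak-* measurable \(f:\Omega\to B^*\) with \(\|f\|_p<\infty\). Since \(B\) is separable, \(\|f(\cdot)-z\|\) is measurable for each \(z\in B^*\). Hence so is the distance from \(f(\cdot)\) to any separable subspace. Define the seminorm
\begin{equation}\label{eq:seminorm}
[f]:=\|Qf\|_p=\inf\{\|f-s\|_p:\ s\in L^p(\Omega;X_H)\}.
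\end{equation}
To see the equality, fix a dense sequence in \(X_H\) and let \(s(\omega)\) be its first term within \(\|Qf(\omega)\|+\varepsilon\) of \(f(\omega)\).

Fix an integer \(N\) with \(\eta:=N^{-1/p}\le1/16\), and put \(\kappa=2N+1\) and \(\Theta=[0,1]^{N+1}\). For \(x\in[0,1)\) and \(\theta=(\theta_0,\dots,\theta_N)\in\Theta\), let
\[
\omega_j=2^{-m}(\lfloor2^mx\rfloor+\theta_j)\qquad(1\le j\le N).
\]
Given \(x\), these are independent uniform points of the dyadic interval of level \(m\) containing \(x\). For a real or \(B^*\)-valued function \(f\) on \([0,1]\), define functions on \([0,1]\times\Theta\) by
\[
R_mf=1_{\{\theta_0\le1/N\}}\sum_{j=1}^N(f-\E_mf)(\omega_j),
\qquad
\Psi_mf=\E_mf(x)+R_mf .
\]
On \(L^p\) and on \(\mathcal L^p\), the operators \(\E_m\), \(R_m\), and \(\Psi_m\) have norms at most \(1\), \(2N\), and \(\kappa\). They commute with evaluation at elements of \(B\), and they preserve Bochner \(X_H\)-valued functions. By \eqref{eq:seminorm}, the same bounds hold for \([\,\cdot\,]\). By Fubini's theorem, all this remains true when they act on one variable of a function of two variables. We use tensor notation for these actions, with \(\mathrm{id}\) for the identity.

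The next two lemmas say that \(\Psi_m\) preserves three moments but reduces the seminorm.

\begin{lemma}\label{lem:three}
If \(k\le3\) and \(f_1,\dots,f_k\) are bounded real functions, then \(\int\prod_i\Psi_mf_i=\int\prod_if_i\).
\end{lemma}

\begin{proof}
Condition on the dyadic interval \(I\) containing \(x\), and write \(f_i=c_i+d_i\) on \(I\), where \(c_i\) is constant and \(d_i\) has mean zero. Then \(\Psi_mf_i=c_i+R_mf_i\). It suffices to show that a product of one, two, or three of the \(R_mf_i\) has the same conditional mean as the corresponding product of the \(d_i\). Expand the sums over \(j\). A term in which some \(\omega_j\) occurs exactly once has mean zero. With at most three factors, this leaves only terms in which all the indices agree. There are \(N\) such terms, and the indicator contributes the factor \(1/N\).
\end{proof}

\begin{lemma}\label{lem:shrink}
For every \(U\in\mathcal L^p([0,1]\times\Omega)\),
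\[
\limsup_{m\to\infty}\,[(R_m\otimes\mathrm{id})U]\le\eta[U].
\]
\end{lemma}

\begin{proof}
It suffices to prove that \(\limsup_m[R_mf]\le\eta[f]\) for \(f\in\mathcal L^p([0,1])\). The lemma then follows from the reverse Fatou lemma, applied to the slices of \(U\) with the majorant \((2N\|U(\cdot,y)\|_p)^p\).

Let \(\Gamma_f\) be the set of \(\gamma\) for which \((Qf)(\gamma)\) is not a.e.\ zero. This set is countable. Otherwise, for some \(\varepsilon>0\), infinitely many of the sets \(\{|(Qf)(\gamma)|>\varepsilon\}\) would have measure greater than \(\varepsilon\). Some point would lie in infinitely many of them, although \(Qf\) takes values in \(c_0(\Gamma)\).

Write \(Qf=a+c\), where \(a\) is the restriction of \(Qf\) to the coordinates in \(\Gamma_f\). Then \(a\) is Bochner measurable, being a pointwise limit of finite truncations, and each coordinate of \(c\) vanishes a.e. By \eqref{eq:commute} we have \(Q\E_mf=\E_ma\). Therefore
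\[
QR_mf=R_ma+1_{\{\theta_0\le1/N\}}\sum_{j=1}^Nc(\omega_j),
\qquad
\|R_ma\|_p\le N\|a-\E_ma\|_p\to0 .
\]

The norm of any finite sum of the \(c(\omega_j)\) is measurable. Indeed, it is the distance from the corresponding sum of the \(f(\omega_j)\) to the separable subspace spanned by \(X_H\) and \(\{\gamma^*:\gamma\in\Gamma_f\}\). Fix \(x,\theta_1,\dots,\theta_{k-1}\). The vector \(\sum_{j<k}c(\omega_j)\) has countable support, so for a.e.\ \(\theta_k\) the vector \(c(\omega_k)\) vanishes on that support. Put \(q=\|Qf(\cdot)\|\). Induction on \(k\) and Fubini's theorem give, a.e.,
\[
\Bigl\|\sum_{j=1}^Nc(\omega_j)\Bigr\|=\max_j\|c(\omega_j)\|
\le\max_jq(\omega_j)
\le\E_mq(x)+\sum_{j=1}^N|q-\E_mq|(\omega_j).
\]
The right-hand side has \(L^p\)-norm at most \([f]+N\|q-\E_mq\|_p\), which tends to \([f]\). The indicator is independent of it and contributes the factor \(N^{-1/p}=\eta\).
\end{proof}

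Call \(U\in\mathcal L^p(\Omega^2)\) \emph{admissible} if it is symmetric and \(\int_{S\times S'}U\in X_H\) for all measurable \(S,S'\subset\Omega\). Densities \(t(\bF,U)\) of test graphs decorated by elements of \(B\) are defined as before. Fix an integer \(L\ge4^p\kappa^{2p}\), and let \(\Xi=\Theta\times\{1,\dots,L\}\) with its uniform probability measure.

\begin{lemma}\label{lem:step}
Let \(\Omega\) be an atomless standard probability space, and let \(U\in\mathcal L^p(\Omega^2)\) be admissible. There is an admissible \(U'\in\mathcal L^p((\Omega\times\Xi)^2)\) such that
\begin{enumerate}
\item \([U']\le\frac12[U]\);
\item \(\|U'-U\|_p\le2(\kappa^2+1)[U]\), where \(U\) is regarded as a function on \((\Omega\times\Xi)^2\);
\item \(t(\bF,U')=t(\bF,U)\) for every \(B\)-decorated test graph with \(\Delta(F)\le\min\{3,p\}\).
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that \(\Omega=[0,1]\). If \([U]=0\), take \(U'=U\). Otherwise, by \eqref{eq:seminorm}, choose an \(X_H\)-valued dyadic step function \(s\), of some level \(m_0\), with \(\|U-s\|_p\le2[U]\).

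We choose \(m_1,\dots,m_L\ge m_0\) in turn so that
\begin{equation}\label{eq:levels}
[(R_{m_j}\otimes\mathrm{id})U]\le2\eta[U],
\qquad
[(\Psi_{m_i}\otimes R_{m_j})U]\le2\eta[U]\quad(i<j).
\end{equation}
By Lemma~\ref{lem:shrink}, the first inequality holds for all large \(m_j\). So does the second: apply that lemma in the second variable to \((\Psi_{m_i}\otimes\mathrm{id})U\), whose seminorm is at most \((1+2\eta)[U]<2[U]\). Define
\[
\Psi f(x,\theta,j)=\Psi_{m_j}f(x,\theta),
\qquad
U'=(\Psi\otimes\Psi)U .
\]

The function \(U'\) is symmetric. For measurable \(S,S'\subset\Omega\times\Xi\), evaluation at elements of \(B\) gives
\[
\int_{S\times S'}U'=\int(\Psi^*1_S)(x)\,(\Psi^*1_{S'})(y)\,U(x,y)\,dx\,dy,
\]
where \(\Psi^*\) is the adjoint of \(\Psi\) on scalar \(L^p\). Approximating both weights by simple functions in \(L^{p/(p-1)}\) shows that this integral lies in \(X_H\). Thus \(U'\) is admissible.

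For (1), consider the block on which the last coordinates of the two points are \(i\) and \(j\). If \(i<j\), then on this block
\[
U'=(\E_{m_i}\otimes\E_{m_j})U+(R_{m_i}\otimes\E_{m_j})U+(\Psi_{m_i}\otimes R_{m_j})U .
\]
The first term is \(X_H\)-valued by admissibility. The other two have seminorm at most \(2\eta[U]\) each, by \eqref{eq:levels} and because \(\E_{m_j}\) contracts the seminorm. The blocks with \(i>j\) follow by symmetry. The blocks with \(i=j\) have total measure \(1/L\), and on each the seminorm is at most \(\kappa^2[U]\). Hence
\[
[U']^p\le\bigl((4\eta)^p+\kappa^{2p}/L\bigr)[U]^p\le2\cdot4^{-p}[U]^p\le2^{-p}[U]^p .
\]

For (2), note that \((\Psi\otimes\Psi)s=s\), so \(\|U'-U\|_p\le(\kappa^2+1)\|U-s\|_p\).

For (3), it suffices to show that
\[
t\bigl(F,((\Psi\otimes\Psi)u_e)\bigr)=t(F,(u_e))
\]
for arbitrary real \(u_e\in L^p([0,1]^2)\). Both sides are multilinear and, by \eqref{eq:finner}, continuous. We may therefore assume that \(u_e(x,y)=\alpha_e(x)\beta_e(y)\) with bounded \(\alpha_e,\beta_e\). Both sides then factor over the vertices of \(F\), with at most three functions at each vertex. The factors agree by Lemma~\ref{lem:three}.
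\end{proof}

\subsection{Proof of the critical exponent theorem}

\begin{proposition}\label{prop:example}
Let \(d\in\{2,3\}\) and \(d<p<\infty\). Let \((\bG_n)\) be a sequence of \(X_H\)-decorated target graphs, bounded in \(L^p\), whose densities converge for all test graphs with \(\Delta(F)\le d\). Then an \(X_H\)-valued \(L^p\) graphon represents \((\bG_n)\) on these test graphs.
\end{proposition}

\begin{proof}
The space \(X_H\) is weakly sequentially complete, and the graphons \(W_{\bG_n}\) satisfy (B). Take \(\nu\), \(g\in L^p\), and \(u_\phi\) from Proposition~\ref{prop:measure}. We regard elements of \(B\) as functionals on \(X_H\).

Let \(B_0\) be a countable dense rational subspace of \(B\). For a.e.\ \((x,y)\), the map \(b\mapsto u_b(x,y)\) on \(B_0\) is linear over the rationals and bounded by \(g(x,y)\|b\|\). It extends to an element \(U_0(x,y)\in B^*\). Then \(U_0\in\mathcal L^p([0,1]^2)\) is symmetric and \(\int_AU_0=\nu(A)\), so \(U_0\) is admissible. By Lemma~\ref{lem:counting}, \(t(\bF,\bG_n)\to t(\bF,U_0)\) for all \(B\)-decorated test graphs with \(\Delta(F)\le d\).

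Iterating Lemma~\ref{lem:step}, we obtain admissible functions \(U_k\) on \(([0,1]\times\Xi^k)^2\) with \([U_k]\le2^{-k}[U_0]\). Regard them all as functions on \(\Omega^2\), where \(\Omega=[0,1]\times\Xi^{\N}\). Since \(\sum_k\|U_{k+1}-U_k\|_p<\infty\), they converge a.e.\ and in \(\mathcal L^p\) to a symmetric function \(W\) with \([W]=0\). Thus \(W\) takes values a.e.\ in the separable space \(X_H\). Its distance to each point of \(X_H\) is measurable, so it is Bochner measurable. Identifying \(\Omega\) with \([0,1]\) modulo null sets makes \(W\) an \(X_H\)-valued \(L^p\) graphon. By Lemma~\ref{lem:step}(3) and \eqref{eq:finner}, it represents \((\bG_n)\) on the \(B\)-decorated test graphs with \(\Delta(F)\le d\).

It remains to allow decorations in \(X_H^*\). We use the argument of \cite[Lemma~4.2]{Ots}. Fix \(F\) with \(\Delta(F)\le d\), and let \(\Lambda((\phi_e))=\lim_nt(\bF,\bG_n)-t(\bF,W)\). Fix all decorations except one, called \(\phi\). Then \(t(\bF,\bG_n)-t(\bF,W)=\ip{\phi}{a_n}\), where \(a_n\in X_H\) is a difference of two Bochner integrals, which exist by \eqref{eq:finner}. The sequence \((a_n)\) is weakly Cauchy, so it has a weak limit \(a\in X_H\), and \(\Lambda=\ip{\phi}{a}\). If this vanishes for all \(\phi\in B\), then \(a=0\), and it vanishes for all \(\phi\in X_H^*\). We know that \(\Lambda=0\) when all decorations lie in \(B\). Treating the edges one at a time gives \(\Lambda=0\) everywhere.
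\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exponent}]
For every \(p>1\), Proposition~\ref{prop:wsc} shows that \(\GRP_p\) implies weak sequential completeness. For \(p>4\), Proposition~\ref{prop:rnp} shows that it implies the Radon--Nikod\'ym property.

Suppose that \(p>2\), that \(X\) has both properties, and that \((\bG_n)\) is as in Definition~\ref{def:grp}(2). Since \(\Delta(C_4)=2<p\), condition (B) holds. Theorem~\ref{thm:cut} gives an \(L^p\) graphon \(W\), and by Lemma~\ref{lem:counting} it represents \((\bG_n)\) on all test graphs with \(\Delta(F)<p\). This proves (1) and the implications in (2).

By Lemma~\ref{lem:hagler} and Proposition~\ref{prop:example}, the space \(X_H\) fails the Radon--Nikod\'ym property and has \(\GRP_p\) for \(2<p\le4\). Suppose that the weakly sequentially complete space \(L^1([0,1])\) had \(\GRP_p\) for some \(p>2\). Taking \(T\) to be the identity and \(k=2\) in \eqref{eq:moments}, we would obtain \(D\in L^2([0,1];L^1)\) with \(\int\ip{r_j}{D}^2=1\) for every Rademacher function \(r_j\). But \(r_j\to0\) weak-*, so these integrals tend to zero by dominated convergence. This completes the proof of (2).

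Finally, let \(p\le2\), and let \(X\) be weakly sequentially complete. The relevant test graphs have maximum degree at most one, so \(t(\bF,\bG_n)=\prod_e\ip{\phi_e}{\int W_{\bG_n}}\). If these densities converge, the vectors \(\int W_{\bG_n}\) converge weakly, and the constant graphon equal to their limit represents \((\bG_n)\). This proves (3).
\end{proof}

\begin{remark}\label{rem:endpoint}
For an integer \(p\ge3\), replacing \(\Delta(F)<p\) by \(\Delta(F)\le p\) in Definition~\ref{def:grp} leaves only the zero space. This parallels the failure of the counting lemma at the endpoint in \cite{BCCZ}. Let \(x\ne0\), and let \(\bG_n\) be the \(n\times n\) array with one diagonal entry \(n^{2/p}x\) and all other entries zero. Then \(\|\bG_n\|_p=\|x\|\). If \(F\) has \(v\) nonisolated vertices, then
\[
t(\bF,\bG_n)=n^{2|E(F)|/p-v}\prod_e\ip{\phi_e}{x},
\]
which converges when \(\Delta(F)\le p\). The four-cycle densities tend to zero, so by \eqref{eq:c4} a representing graphon would vanish. However, the densities of \(K_{p+1}\) do not all tend to zero.
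\end{remark}

\begin{remark}
For \(2<p\le4\), Theorem~\ref{thm:exponent} shows that neither of the two classical descriptions applies to \(\GRP_p\). We do not have an intrinsic description of the spaces with \(\GRP_p\) in this range.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BCCZ}
C.~Borgs, J.~T. Chayes, H.~Cohn, and Y.~Zhao, \emph{An \(L^p\) theory of sparse graph convergence I: Limits, sparse random graph models, and power law distributions}, Trans. Amer. Math. Soc. \textbf{372} (2019), 3019--3062; arXiv:1401.2906.

\bibitem{DU}
J.~Diestel and J.~J. Uhl, Jr., \emph{Vector measures}, Mathematical Surveys, vol.~15, Amer. Math. Soc., Providence, RI, 1977.

\bibitem{Fin}
H.~Finner, \emph{A generalization of H\"older's inequality and some probability inequalities}, Ann. Probab. \textbf{20} (1992), 1893--1901.

\bibitem{FK}
A.~Frieze and R.~Kannan, \emph{Quick approximation to matrices and applications}, Combinatorica \textbf{19} (1999), 175--220.

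\bibitem{Hag}
J.~Hagler, \emph{A counterexample to several questions about Banach spaces}, Studia Math. \textbf{60} (1977), 289--308.

\bibitem{Hay}
R.~Haydon, \emph{Some more characterizations of Banach spaces containing \(\ell_1\)}, Math. Proc. Cambridge Philos. Soc. \textbf{80} (1976), 269--276.

\bibitem{KK}
D.~Kunszenti-Kov\'acs, \emph{Uniqueness of Banach space valued graphons}, J. Math. Anal. Appl. \textbf{474} (2019), 413--440; arXiv:1504.01263.

\bibitem{KLS}
D.~Kunszenti-Kov\'acs, L.~Lov\'asz, and B.~Szegedy, \emph{Multigraph limits, unbounded kernels, and Banach space decorated graphs}, J. Funct. Anal. \textbf{282} (2022), 109284; arXiv:1406.7846.

\bibitem{Lov}
L.~Lov\'asz, \emph{Large networks and graph limits}, Colloquium Publications, vol.~60, Amer. Math. Soc., Providence, RI, 2012.

\bibitem{LS06}
L.~Lov\'asz and B.~Szegedy, \emph{Limits of dense graph sequences}, J. Combin. Theory Ser. B \textbf{96} (2006), 933--957.

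\bibitem{LS07}
L.~Lov\'asz and B.~Szegedy, \emph{Szemer\'edi's lemma for the analyst}, Geom. Funct. Anal. \textbf{17} (2007), 252--270.

\bibitem{LS10}
L.~Lov\'asz and B.~Szegedy, \emph{Limits of compact decorated graphs}, preprint, 2010, arXiv:1010.5155.

\bibitem{OR}
E.~Odell and H.~P. Rosenthal, \emph{A double-dual characterization of separable Banach spaces containing \(\ell^1\)}, Israel J. Math. \textbf{20} (1975), 375--384.

\bibitem{Ots}
M.~Otsuka, \emph{Banach-valued graph limits: Graphon representability and Banach-space structure}, preprint, 2026, arXiv:2607.26687.

\bibitem{Ros}
H.~P. Rosenthal, \emph{A characterization of Banach spaces containing \(\ell^1\)}, Proc. Nat. Acad. Sci. U.S.A. \textbf{71} (1974), 2411--2413.

\end{thebibliography}

\end{document}
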